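\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Limits of split vector bundles]{Limits of Split Vector Bundles:\\ the Koll\'ar--Peskine Question in the Expected Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar and Peskine asked whether a rank two vector bundle on $\PP^3$ which is a limit of split bundles must split. The answer is negative in positive characteristic, and unknown in characteristic zero. Comparing a family with its split model gives a chain of degeneracy loci, of expected codimensions $2,4,6,\dots$. We prove that in characteristic zero the limit splits whenever the second locus has at least its expected codimension. There is no restriction on the splitting type or on the length of the degeneration. The same statement is false in every positive characteristic, and on some smooth complex quartic threefolds. The general question remains open.
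\end{abstract}

\maketitle

\section{Introduction}

Is a smooth space curve which is a limit of complete intersections itself a complete intersection? This question is due to Koll\'ar and Peskine \cite[p.~278]{BC}. By the Serre correspondence it is equivalent to a question about vector bundles (see \cite{MK,Ku}): if the general member of a family of rank two bundles on $\PP^3$ is a sum of line bundles, is the special member also a sum of line bundles? Mohan Kumar \cite{MK} found counterexamples in positive characteristic. An affirmative answer over $\mathbb C$ must therefore use an argument which sees the characteristic.

This paper gives such an argument, for families whose degeneracy loci behave as a dimension count predicts. We do not settle the question in general. Remark \ref{rmk limits} explains where the argument stops.

\subsection{Limits of split bundles}

Let $k$ be algebraically closed of characteristic zero, and put $R=k[[t]]$. Let $\cE$ be a rank two vector bundle on $\PP^n_R$ whose generic fibre is $\cO(a)\oplus\cO(b)$. Multiplying an isomorphism of generic fibres by a power of $t$, we obtain a homomorphism
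\[
\varphi\colon \cE\longrightarrow \cO(a)\oplus\cO(b)
\]
which is invertible where $t\neq0$ and is not divisible by $t$. We call $\varphi$ a \emph{frame}. Its determinant is locally a unit times $t^N$, and we call $N$ its \emph{length}. At a point $x\in\PP^n(k)$ the frame is a $2\times2$ matrix $\varphi(x)$ over $R$. The \emph{degeneracy loci} of $\varphi$ are the closed sets
\[
Z_j(\varphi)=\{x\in\PP^n \mid \varphi(x)\equiv0 \bmod t^j\}.
\]
The expected codimension of $Z_j(\varphi)$ is $2j$, as we recall in \S\ref{subsec Gr}. On $\PP^3$, then, one expects $Z_1$ to be a curve and $Z_2$ to be empty.

\begin{thm}\label{intro main}
Let $n\geq3$, and let $\cE$ be a rank two vector bundle on $\PP^n_R$ with generic fibre $\cO(a)\oplus\cO(b)$. Suppose that $\cE$ has a frame $\varphi$ for which $Z_2(\varphi)$ is empty or has codimension at least $4$. Then $\cE\cong\cO(a)\oplus\cO(b)$.
\end{thm}

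The hypothesis holds automatically if the length is at most $3$, but the theorem allows any length.

The proof reduces to $\PP^3$, where the image of $\varphi$ modulo $t$ is spanned by a pair of coprime forms $(u,v)$. From $\varphi$ modulo $t^2$ we construct a homogeneous rational function $J$ of degree $-2$. It is the coefficient of a rational $2$-form. Although $J$ may have poles, its leading term along the curve $u=v=0$ agrees locally with the leading term of a regular function. Since that curve is a complete intersection, this is impossible in negative degree.

\subsection{Maps to the affine Grassmannian}

S.~Kumar \cite{Ku} showed that, for trivial generic fibre, the Koll\'ar--Peskine question asks whether every morphism from $\PP^3$ to the affine Grassmannian of $\mathrm{SL}_2$ is constant. Write $\Gr_{\leq N}$ for the Schubert variety of dimension $N$ described in \S\ref{subsec Gr}, taken to be empty for $N<0$. In these terms we obtain the following.

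\begin{cor}\label{intro cor}
Let $n\geq3$, and let $f\colon\PP^n\to\Gr_{\leq N}$ be a nonconstant morphism whose image is not contained in $\Gr_{\leq N-2}$. Then $f^{-1}(\Gr_{\leq N-4})$ is nonempty of codimension at most $3$, although $\Gr_{\leq N-4}$ has codimension $4$ in $\Gr_{\leq N}$.

In particular, for every $N$, every morphism from $\PP^3$ to $\Gr_{\leq N}\setminus\Gr_{\leq N-4}$ is constant.
\end{cor}

\subsection{Relation to previous work}

Ellia and Hartshorne \cite{EH} studied the question for curves and answered it in some cases, under conditions on the degrees. S.~Kumar \cite{Ku} proved that the degree of a morphism from $\PP^3$ to the affine Grassmannian is divisible by $6$, and reduced the case of trivial generic fibre to a conjecture on instanton moduli spaces. Our hypothesis places no condition on degrees.

Counterexamples in positive characteristic go back to \cite{MK}, and the use of Frobenius to construct bundles of low rank is developed further in \cite{KPR}. Example \ref{ex char p} is of this kind, and we claim no novelty for it. We include it to show that the hypothesis of Theorem \ref{intro main} does not by itself exclude such examples.

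The slice to $\Gr_{\leq N-2}$ in $\Gr_{\leq N}$ is a Kleinian singularity of type $A_{N-1}$ \cite{MOV}, and slices in affine Grassmannians carry symplectic structures \cite{KWWY}. Lemma \ref{lem local} is an explicit version of the first fact, and the regular $2$-form in Proposition \ref{prop leading} comes from the symplectic form on that slice. The valuations in \S\ref{sec val} are the Rees valuations of the ideal $(u,v)$; see \cite[Chapter 10]{SH}. We prove what we need about each of these directly.

\subsection{Plan of the paper}

In \S\ref{sec frames} we discuss frames and the affine Grassmannian, and give examples showing the limits of the theorem. In \S\ref{sec val} we prove two facts about the valuations attached to a pencil of surfaces. In \S\ref{sec main} we construct $J$, compute its leading term, and prove Theorem \ref{intro main} and Corollary \ref{intro cor}.

\subsection*{Notation}
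The field $k$ is algebraically closed. It has characteristic zero except in \S\ref{subsec examples}. Points are closed points. A subscript $0$ on a bundle or homomorphism over $R$ denotes reduction modulo $t$. We write $S=k[x_1,x_2,x_3,x_4]$ and let $L$ be its field of fractions. For $x\in\Aff^4$, we write $\fm_x\subset S$ for the maximal ideal and $\cO_x$ for the local ring.

\section{Frames and the Affine Grassmannian}\label{sec frames}

\subsection{The pencil of a frame}

Let $\varphi$ be a frame of length $N\geq1$ on $\PP^3_R$. Then $\varphi_0$ is nonzero and has zero determinant. The saturation of its image is a reflexive sheaf of rank one, hence a line bundle $\cO(c)$. We may therefore write
\begin{equation}\label{eq factor}
\varphi_0=\binom uv\,\sigma,\qquad 0\neq\sigma\colon\cE_0\to\cO(c),
\end{equation}
where $u$ and $v$ are coprime forms of degrees $a-c$ and $b-c$.

\begin{defn}
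The \emph{base locus} of $\varphi$ is the set $\Gamma=\{u=v=0\}\subset\PP^3$.
\end{defn}

Clearly $\Gamma\subseteq Z_1(\varphi)$. A frame with empty base locus can be shortened.

\begin{lem}\label{lem shorten}
If $\Gamma=\emptyset$, then $\cE$ has a frame $\varphi'$ of length $N-1$ with $Z_2(\varphi')\subseteq Z_2(\varphi)$.
\end{lem}

\begin{proof}
Two forms on $\PP^3$ have no common zero only if one of them is a nonzero constant. So $\cO(c)$ is a direct summand of $\cO(a)\oplus\cO(b)$. After applying an automorphism of the target defined over $k$, we may assume that it is one of the two given summands. One row of $\varphi$ is then divisible by $t$, and we divide that row by $t$. The result is a frame of length $N-1$. At no point has the $t$-adic order of an entry increased.
\end{proof}

\subsection{Schubert varieties}\label{subsec Gr}

Let $\Gr_{\leq N}$ be the projective variety of $R$-submodules $\Lambda\subseteq R^2$ of colength $N$. For $0\leq j\leq N/2$, the submodules with
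\[
R^2/\Lambda\cong R/t^j\oplus R/t^{N-j}
\]
form a $\mathrm{GL}_2(R)$-orbit of dimension $N-2j$. Its closure consists of the submodules contained in $t^jR^2$, and division by $t^j$ identifies this closure with $\Gr_{\leq N-2j}$. The union of the $\Gr_{\leq N}$ for even $N$ is the affine Grassmannian of $\mathrm{SL}_2$.

A morphism $f\colon X\to\Gr_{\leq N}$ from a variety gives a quotient of $\cO_X[t]^2$ which is killed by $t^N$ and is locally free of rank $N$ over $\cO_X$. The kernel is flat over $X$ and is free of rank two on each fibre of $X\times\Aff^1\to X$. It is therefore a vector bundle. Restricting to $X_R$, we obtain a homomorphism $\varphi\colon\cE\to\cO^2$ which is invertible where $t\neq0$, and for which $\varphi(x)$ has image $f(x)$. Thus
\[
Z_j(\varphi)=f^{-1}(\Gr_{\leq N-2j}).
\]
Conversely, any frame of length $N$ gives morphisms to $\Gr_{\leq N}$ on the open sets where $\cO(a)$ and $\cO(b)$ are trivial. This is why the expected codimension of $Z_j$ is $2j$.

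\subsection{Two examples}\label{subsec examples}

In this subsection $k$ may have any characteristic. Let $X$ be a smooth projective threefold with $\operatorname{Pic}X=\mathbb Z\cdot\cO(1)$, and let $N\geq3$. Suppose that $u,v,A,B,W$ are nonzero forms of positive degree on $X$, that $u,v,A,B$ have no common zero, and that
\begin{equation}\label{eq cone}
uB-vA=W^{N-1},\qquad \deg u=\deg v,\qquad \deg A=\deg B=\deg u+\deg W .
\end{equation}
Define
\[
\rho=\frac{Wv+tB}{Wu+tA}\in k(X)[t]/(t^N),\qquad
\cE=\{(f,g)\in\cO_{X_R}^2\mid g\equiv\rho f \bmod t^N\}.
\]

\begin{lem}\label{lem example}
The sheaf $\cE$ is a vector bundle with trivial generic fibre. The inclusion $\varphi\colon\cE\to\cO^2$ has length $N$ and $Z_2(\varphi)=\emptyset$, and $\cE_0$ does not split.
\end{lem}

\begin{proof}
The subsheaf $\cE\subseteq\cO^2$ has colength $N$ at the generic point of the special fibre. Hence any two local sections of $\cE$ with determinant $t^N$ generate $\cE$ in codimension one. They then form a basis, since they generate a free module and $X_R$ is normal.

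Where $u\neq0$, we have
\[
\rho\equiv\frac vu+\frac t{u^2}\sum_{j=0}^{N-2}\Big(-\frac{tA}u\Big)^jW^{N-2-j}\bmod t^N .
\]
The right side is regular, so $(1,\rho)$ and $(0,t^N)$ form a basis. Where $A\neq0$, put
\[
z=-\frac{Wu}A,\qquad y=-\frac{W^N}{A^2},\qquad y'=-\frac{z^N}y,\qquad \beta=\frac BA .
\]
These functions are regular, and $\rho=\beta+y/(t-z)$. The columns of
\[
\begin{pmatrix}1&0\\ \beta&1\end{pmatrix}
\begin{pmatrix}t-z&y'\\ y&(t^N-z^N)/(t-z)\end{pmatrix}
\]
lie in $\cE$ and have determinant $t^N$. The sets $v\neq0$ and $B\neq0$ are treated in the same way, with $\rho^{-1}$ in place of $\rho$. So $\cE$ is locally free. Each of these matrices has an entry $1$ or $t-z$, so $Z_2(\varphi)=\emptyset$.

The Chern classes of $\cE_0$ are numerically zero. If $\cE_0$ were split it would be trivial, and $\varphi_0$ would be constant. But $\varphi_0\neq0$, and the matrix above shows that $\varphi_0$ vanishes on the nonempty set $u=v=0$.
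\end{proof}

\begin{example}\label{ex char p}
In characteristic $p$, take $X=\PP^3$, $N=p+1$, and
\[
u=x_1^{p(p-1)},\quad v=x_2^{p(p-1)},\quad A=x_3^{p(p+1)},\quad B=x_4^{p(p+1)},\quad
W=x_1^{p-1}x_4^{p+1}-x_2^{p-1}x_3^{p+1}.
\]
These forms satisfy \eqref{eq cone}. So Theorem \ref{intro main} fails in every positive characteristic.
\end{example}

\begin{example}
In characteristic zero, choose linear forms $u,v$ and a quadric $W$ on $\PP^4$ which cut out a smooth conic. Let $A$ and $B$ be general cubics, so that they have no common zero on this conic. The quartic threefold $uB-vA=W^2$ is then smooth along the conic, and it is smooth elsewhere by Bertini's theorem. Lemma \ref{lem example} applies with $N=3$. So the theorem also fails if $\PP^3$ is replaced by this Fano threefold.
\end{example}

\section{The Valuations of a Pencil}\label{sec val}

Let $u,v\in S$ be coprime forms with $0<\deg u\leq\deg v$. Put $I=(u,v)$, and let $\widehat\Gamma\subset\Aff^4\setminus\{0\}$ be the punctured cone over the curve $\Gamma=\{u=v=0\}$. Choose coordinates so that the line $x_3=x_4=0$ misses $\Gamma$. Then $S/I$ is finite over $k[x_3,x_4]$. Put $F=k(x_3,x_4)$.

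\subsection{Rees valuations}

Let $\widetilde S$ be the normalisation of the ring
\[
S[v/u]\cong S[T]/(uT-v).
\]
Let $\fq_1,\dots,\fq_l$ be the height one primes of $\widetilde S$ which contain $u$. Let $\nu_1,\dots,\nu_l$ be the corresponding discrete valuations of $L$, and put $\fp_i=\fq_i\cap S$.

We have $S[v/u]/(u)=(S/I)[T]$, and $\widetilde S$ is finite over $S[v/u]$. Comparing dimensions shows that $\fp_i$ is a minimal prime of $I$, and that there are finite extensions of domains
\begin{equation}\label{eq finite}
k[x_3,x_4,T]\subseteq(S/\fp_i)[T]\subseteq\widetilde S/\fq_i .
\end{equation}
The group $\Gm$ acts on $\widetilde S$ and, being connected, preserves each $\fq_i$. So these are extensions of graded rings, with $\deg T=\deg v-\deg u\geq0$.

We say that $\nu_i$ \emph{passes through} $x\in\widehat\Gamma$ if $\fp_i\subseteq\fm_x$. Every $\nu_i$ passes through some point of $\widehat\Gamma$. If $\nu=\nu_i$ passes through $x$, then the definitions and \eqref{eq finite} give the following.
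\begin{enumerate}
\item[(V1)] The valuation $\nu$ is trivial on $F$, nonnegative on $\cO_x$, and positive on $I\cO_x$.
\item[(V2)] The residue of every element of $\cO_x$ is algebraic over $F$.
\item[(V3)] We have $\nu(v/u)=0$, and the residue of $v/u$ is transcendental over $F$.
\end{enumerate}

\subsection{Functions with regular leading term}

\begin{defn}\label{defn leading}
A nonzero element $J\in L$ \emph{has regular leading term along $\Gamma$} if for every $x\in\widehat\Gamma$ there is $\eta_x\in\cO_x$ such that
\[
\nu_i(J-\eta_x)>\nu_i(J)
\]
for every $\nu_i$ passing through $x$.
\end{defn}

\begin{prop}\label{prop degree}
If $J$ is homogeneous and has regular leading term along $\Gamma$, then $\deg J\geq0$.
\end{prop}

\begin{proof}
If $\nu_i$ passes through $x$, then $\nu_i(J)=\nu_i(\eta_x)\geq0$. Number the valuations so that the ratio $\nu_i(J)/\nu_i(u)$ is smallest for $i=1$. Put $r=\nu_1(u)>0$ and $s=\nu_1(J)\geq0$. Then $J^r/u^s$ has value zero under $\nu_1$. Its residue $\theta$ is a nonzero element of the field of fractions of $\widetilde S/\fq_1$, homogeneous of degree $r\deg J-s\deg u$.

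Let $x\in\widehat\Gamma$ be a point through which $\nu_1$ passes, and put $\widetilde S_x=\widetilde S\otimes_S\cO_x$. The height one primes of $\widetilde S_x$ containing $u$ correspond to the $\nu_i$ passing through $x$. For each of these,
\[
\nu_i(\eta_x^r/u^s)=r\nu_i(J)-s\nu_i(u)\geq0
\]
by the choice of $\nu_1$. As $\widetilde S_x$ is normal, it contains $\eta_x^r/u^s$. The residue of this element at $\fq_1$ is again $\theta$, by Definition \ref{defn leading}. Hence $\theta\in(\widetilde S/\fq_1)\otimes_S\cO_x$.

The ideal $\{h\in S\mid h\theta\in\widetilde S/\fq_1\}$ contains $\fp_1$. By the previous paragraph it has no zero other than the origin, so it contains powers of $x_3$ and of $x_4$. By \eqref{eq finite}, $\theta$ is integral over both of the normal rings $k[x_3^{\pm1},x_4,T]$ and $k[x_3,x_4^{\pm1},T]$. Its norm to $k(x_3,x_4,T)$ therefore lies in their intersection, which is $k[x_3,x_4,T]$.

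This norm is nonzero and homogeneous, and its degree is a positive multiple of $\deg\theta$. The ring $k[x_3,x_4,T]$ is zero in negative degrees. So $r\deg J\geq s\deg u\geq0$.
\end{proof}

\subsection{Logarithmic differentials}

Fix one of the valuations $\nu=\nu_i$. Let $\cO_\nu$ be its valuation ring, $\pi$ a uniformiser and $\kappa$ the residue field. By \eqref{eq finite}, $\kappa$ has transcendence degree one over $F$. From now on all differentials are taken relative to $F$, so that $dx_1,dx_2$ is a basis of $\Omega_{L/F}$.

Choose a unit $\xi\in\cO_\nu$ whose residue $\bar\xi$ is transcendental over $F$. Since the characteristic is zero, $d\bar\xi$ is a basis of $\Omega_{\kappa/F}$. The conormal sequence and Nakayama's lemma show that the finite module $\Omega_{\cO_\nu/F}$ is generated by $d\pi$ and $d\xi$. It has rank two, so these form a basis. Define
\[
M=\cO_\nu\,\frac{d\pi}\pi\oplus\cO_\nu\,d\xi\ \subset\ \Omega_{L/F}.
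\]

\begin{lem}\label{lem log}
\leavevmode
\begin{enumerate}
\item For every nonzero $h\in L$ we have $dh\in\pi^{\nu(h)}M$.
\item If $h\in\cO_\nu$ has residue algebraic over $F$, then $dh\in\pi M$.
\item Suppose that $\nu(z)\neq0$, that $\nu(w)=0$, and that $\bar w$ is transcendental over $F$. Then $dz/z$ and $dw/w$ form a basis of $M$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $M/\pi M$ with $\kappa\oplus\Omega_{\kappa/F}$ using the given basis. For $h\in\cO_\nu$, the class of $dh$ is $(0,d\bar h)$. This vanishes exactly when $\bar h$ is algebraic over $F$, which proves (2).

If $h=\pi^mh'$ with $h'$ a unit, then $dh/h$ lies in $M$ and has class $(m,d\bar h'/\bar h')$. This proves (1). It also proves (3), because $d\bar w\neq0$ and the integer $\nu(z)$ is nonzero in $\kappa$.
\end{proof}

\section{Frames with Empty Second Degeneracy Locus}\label{sec main}

In \S\S\ref{subsec slope}--\ref{subsec leading} we suppose that $\varphi$ is a frame of length $N\geq1$ on $\PP^3_R$ such that
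\begin{equation}\label{eq assumption}
Z_2(\varphi)=\emptyset\quad\text{and}\quad\Gamma\neq\emptyset .
\end{equation}
We shall see that this is impossible. The forms $u$ and $v$ of \eqref{eq factor} are then nonzero and of positive degree. We order the summands so that $a\leq b$, and use the notation of \S\ref{sec val}. Since $\varphi(x)$ is divisible by $t$ for $x\in\Gamma$, we have $N\geq2$.

\subsection{The slope and its Jacobian}\label{subsec slope}

Pull $\varphi$ back to $\Aff^4\setminus\{0\}$, where $\cO(a)$ and $\cO(b)$ are canonically trivial. Over $L[t]/(t^2)$, the matrix of $\varphi$ has determinant zero, and each row contains a unit by \eqref{eq factor}. The second row is therefore the first row multiplied by a unique unit
\[
\rho=\rho_0+\rho_1t\in L[t]/(t^2),
\]
which we call the \emph{slope}. It does not depend on the choice of basis of $\cE$. We have $\rho_0=v/u$. Using a basis pulled back from $\PP^3$, we see that $\rho_0$ and $\rho_1$ are both homogeneous of degree $b-a$.

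We will show in Proposition \ref{prop leading} that $\rho_1\neq0$. Granting this, define $J\in L$ by
\begin{equation}\label{eq J}
d\Big(\frac1{\rho_1}\Big)\wedge d\rho_0=J\,dx_1\wedge dx_2 .
\end{equation}
The degrees of $1/\rho_1$ and $\rho_0$ add up to zero, so $J$ is homogeneous of degree $-2$.

Exchanging the two rows replaces $\rho$ by $\rho^{-1}=\rho_0^{-1}-\rho_1\rho_0^{-2}t$. This does not change $J$, because
\begin{equation}\label{eq swap}
d\Big(-\frac{\rho_0^2}{\rho_1}\Big)\wedge d\Big(\frac1{\rho_0}\Big)=d\Big(\frac1{\rho_1}\Big)\wedge d\rho_0 .
\end{equation}

\subsection{A local normal form}

\begin{lem}\label{lem local}
Let $x\in\widehat\Gamma$. After replacing $\rho$ by $\rho^{-1}$ if necessary, there are $\psi_0,\psi_1,y,z\in\cO_x$ such that:
\begin{enumerate}
\item $z$ is a nonzero element of $I\cO_x$, and $y$ divides $z^N$ in $\cO_x$;
\item with $w=-y/z$, we have $\rho_0=\psi_0+w$ and $\rho_1=\psi_1+w/z$.
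\end{enumerate}
\end{lem}

\begin{proof}
Choose a basis of $\cE$ over $\cO_x[t]/(t^{N+1})$, and represent $\varphi$ by a matrix of polynomials
\[
\begin{pmatrix}f&f^*\\ g&g^*\end{pmatrix},\qquad f,g,f^*,g^*\in\cO_x[t].
\]
By \eqref{eq factor}, their constant terms lie in $I\cO_x$. Since $Z_2(\varphi)=\emptyset$, the coefficient of $t$ in some entry is a unit. After exchanging rows or columns, we may assume that $f=f_0+f_1t+\cdots$ with $f_1$ a unit.

We may also assume that $f_0\neq0$. Indeed, if $f_0=0$ then $f^*$ has nonzero constant term. We then add to the first column the second column multiplied by a nonzero element of $\fm_x$, which leaves $f_1$ a unit.

We next find an approximate root of $f$. Start with $z=-f_0/f_1$, so that $f(z)\in(f_0^2)$. If $z$ is a unit multiple of $f_0$ and $f(z)\in(f_0^j)$ with $j\geq2$, then $z'=z-f(z)/f_1$ is a unit multiple of $f_0$ and $f(z')\in(f_0^{j+1})$. After finitely many steps we have a unit multiple $z$ of $f_0$ with $f(z)=hz^{N+1}$ for some $h\in\cO_x$. Replace $f$ by $f-ht^{N+1}$, which represents the same entry. Now
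\[
f=(t-z)e,\qquad e\in\cO_x[t].
\]
Here $e(0)=-f_0/z$ is a unit, and hence so is $e(z)$.

The polynomial $fg^*-f^*g$ is congruent modulo $t^{N+1}$ to a unit times $t^N$. Substituting $t=z$ shows that $f^*(z)g(z)$ is a unit times $z^N$. So $y=g(z)/e(z)$ divides $z^N$, which proves (1).

The polynomial $g-ye$ vanishes at $t=z$, so it equals $(t-z)q$ for some $q\in\cO_x[t]$. Therefore
\[
\rho\equiv\frac gf=\frac qe+\frac y{t-z}\pmod{t^2}.
\]
Write $q/e=\psi_0+\psi_1t+\cdots$ in $\cO_x[[t]]$. Expanding the last term in powers of $t$ gives (2).
\end{proof}

\subsection{The leading term of the Jacobian}\label{subsec leading}

\begin{prop}\label{prop leading}
Under the assumption \eqref{eq assumption}, we have $\rho_1\neq0$ and $J\neq0$, and $J$ has regular leading term along $\Gamma$.
\end{prop}

\begin{proof}
Fix $x\in\widehat\Gamma$, and take the elements given by Lemma \ref{lem local}. By \eqref{eq swap}, the possible replacement of $\rho$ by $\rho^{-1}$ affects none of the assertions. Define $\eta_x\in L$ by
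\[
\eta_x\,dx_1\wedge dx_2=dz\wedge\frac{dw}w=dz\wedge\frac{dy}y .
\]

We first show that $\eta_x\in\cO_x$. The ring $\cO_x$ is factorial and is preserved by $\partial/\partial x_1$ and $\partial/\partial x_2$. The form $dy/y$ is the sum of a regular form and integer multiples of forms $dp/p$, where $p$ runs over the prime factors of $y$. Each such $p$ divides $z$, say $z=ph$. Then
\[
dz\wedge\frac{dp}p=dh\wedge dp
\]
is regular, as required.

Now let $\nu=\nu_i$ pass through $x$, and put $m=\nu(z)$. By (V1) we have $m>0$. By (V2) and (V3), the function $w=\rho_0-\psi_0$ has value zero and its residue is transcendental over $F$. It follows that $\nu(\rho_1)=-m$, and in particular that $\rho_1\neq0$. Moreover
\[
\frac1{\rho_1}=\frac zw\Big(1+\frac{z\psi_1}w\Big)^{-1},
\qquad\text{so}\qquad
\nu\Big(\frac1{\rho_1}-\frac zw\Big)\geq2m>m .
\]
Parts (1) and (2) of Lemma \ref{lem log}, together with (V2), give
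\[
d\Big(\frac1{\rho_1}\Big)\equiv d\Big(\frac zw\Big)\bmod\pi^{m+1}M,\qquad
d\rho_0\equiv dw\bmod\pi M .
\]
Since $d(z/w)\in\pi^mM$ and $dw\in M$, we conclude that
\[
d\Big(\frac1{\rho_1}\Big)\wedge d\rho_0\ \equiv\ d\Big(\frac zw\Big)\wedge dw\ =\ z\,\frac{dz}z\wedge\frac{dw}w
\pmod{\pi^{m+1}{\textstyle\bigwedge^2}M}.
\]
The right side is $\eta_x\,dx_1\wedge dx_2$. By Lemma \ref{lem log}(3) it generates $\pi^m\bigwedge^2M$. Hence $J\neq0$ and $\nu(J-\eta_x)>\nu(J)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{intro main}]
\emph{Case $n=3$.} Among the frames of $\cE$ with empty second degeneracy locus, choose one of minimal length $N$, and suppose that $N\geq1$. By Lemma \ref{lem shorten} its base locus is nonempty, so \eqref{eq assumption} holds. By Proposition \ref{prop leading}, the function $J$ of \eqref{eq J} is nonzero and has regular leading term along $\Gamma$. It is homogeneous of degree $-2$, which contradicts Proposition \ref{prop degree}. Hence $N=0$, and the frame is an isomorphism.

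\emph{Case $n>3$.} A general linear subspace $\PP^3\subset\PP^n$ misses $Z_2(\varphi)$ and is not contained in $Z_1(\varphi)$. The restriction of $\varphi$ to this subspace is a frame to which the first case applies. A vector bundle on $\PP^n$ splits if its restriction to some plane splits \cite[Chapter I, Theorem 2.3.2]{OSS}, so $\cE_0\cong\cO(a)\oplus\cO(b)$. Line bundles on $\PP^n$ have no first cohomology, so by cohomology and base change this isomorphism lifts to a homomorphism over $R$. The lift is an isomorphism because $\PP^n_R$ is proper over $R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro cor}]
Let $\varphi\colon\cE\to\cO^2$ be the homomorphism associated to $f$ in \S\ref{subsec Gr}. It is a frame, since the image of $f$ is not contained in $\Gr_{\leq N-2}$. Suppose that $Z_2(\varphi)=f^{-1}(\Gr_{\leq N-4})$ is empty or has codimension at least $4$. Then $\cE\cong\cO^2$ by Theorem \ref{intro main}. So $\varphi$ is a matrix with entries in $R$, and $f$ is constant, a contradiction.

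For the last statement, a morphism from $\PP^3$ which misses $\Gr_{\leq N-4}$ either meets the open orbit of $\Gr_{\leq N}$ or lies in the open orbit of $\Gr_{\leq N-2}$. Apply the first statement with $N$ or with $N-2$ respectively.
\end{proof}

\begin{rmk}\label{rmk limits}
The hypothesis on $Z_2$ is needed for Lemma \ref{lem local}. Near a point of $Z_j\setminus Z_{j+1}$, the linear factor $t-z$ in that lemma is replaced by a polynomial of degree $j$ in $t$. Several roots then contribute to $\rho_1$ and their contributions may cancel, so the proof of Proposition \ref{prop leading} no longer applies. What is left of the Koll\'ar--Peskine question is the case in which $Z_2(\varphi)\subset\PP^3$ is nonempty for every frame $\varphi$.
\end{rmk}

\end{document}
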